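\documentclass[10pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\Alg}[1]{\mathrm{Alg}(#1)}
\newcommand{\up}{{\uparrow}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Bilattices and similarity of masa bimodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that two nondegenerate reflexive masa bimodules $\cl U_1,\cl U_2$ acting on separable
Hilbert spaces have isomorphic essential bilattices iff
$\cl U_1\bar\otimes B(\ell^2)=B(\cl U_2\bar\otimes B(\ell^2))A$ for some invertible operators
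$A,B$. These operators can be chosen arbitrarily close to unitaries, and we determine exactly
when the factor $B(\ell^2)$ can be omitted. We also prove that:\\
(i) An isomorphism between separably acting commutative subspace lattices is implemented by an
invertible operator iff it preserves multiplicity on Boolean intervals. This extends the
classification of nests up to similarity to all such lattices.\\
(ii) CSL algebras with isomorphic lattices are weak* Morita equivalent.
\end{abstract}

\maketitle

\section{Introduction}

We write $B(H_1,H_2)$ for the bounded operators between the Hilbert spaces $H_1$ and $H_2$, and
$[\cl X]$ for the weak* closed span of a set $\cl X$ of operators. A commutative subspace
lattice (CSL) on $H$ is a family $\cl L$ of commuting projections which contains $0,I$ and the
supremum and infimum of each of its subsets. A totally ordered CSL is a nest. The CSL algebra of
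$\cl L$ is
$$\Alg{\cl L}=\{T\in B(H): P^\bot TP=0\;\;\forall\,P\in\cl L\}.$$
Every CSL is reflexive: a projection which is invariant under $\Alg{\cl L}$ belongs to $\cl L$,
\cite{arv,dav1}. A space $\cl U\subset B(H_1,H_2)$ is a masa bimodule if
$\cl D_2\cl U\cl D_1\subset\cl U$ for some maximal abelian selfadjoint algebras
$\cl D_i\subset B(H_i)$. It is reflexive if it contains every $T$ such that
$T\xi\in\overline{\cl U\xi}$ for all $\xi$, and nondegenerate if $\cl UH_1$ and $\cl U^*H_2$
span dense subspaces. Reflexive masa bimodules are described by the bilattices of Shulman and
Turowska \cite{st}, as CSL algebras are described by CSLs.

Eleftherakis proved that two CSL algebras are spatially Morita equivalent iff their lattices are
isomorphic \cite{ele}, and later that two reflexive masa bimodules are spatially Morita
equivalent iff their essential bilattices are isomorphic \cite{eleb}. Spatial Morita equivalence
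recovers each bimodule as the weak* closed span of products involving the other, with no control
of norms. The isometric notions of equivalence, studied in \cite{ep,ept} and recently in
\cite{kmwy}, are strictly stronger: similar nest algebras need not be stably isomorphic
\cite[Example 3.7]{ele2}.

Much more is known for nests. Following work of Andersen \cite{and} and Larson \cite{lar},
Davidson \cite{dav2} proved that a dimension preserving isomorphism of separably acting nests is
implemented by an invertible operator, which can be taken to be a small compact perturbation of
a unitary. Also, nest algebras with isomorphic nests are weak* Morita equivalent \cite{elen}.
Beyond nests, approximate unitary equivalence was studied by Arveson \cite{arv2} for a class
which includes lattices of ordered groups, and by Davidson and Pitts \cite{dp} for completely
distributive CSLs. Pitts \cite{pit} obtained similarity of CSL algebras which are related by a
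linear map close to the identity.

In this paper we classify all separably acting CSLs up to similarity. We prove that a CSL
isomorphism is implemented by an invertible operator iff it preserves multiplicity on Boolean
intervals, and that the operator can then be chosen arbitrarily close to a unitary, Theorem
\ref{42}. No complete distributivity, synthesis or distance formula is assumed, and the proof
does not use the theorem for nests. It follows that reflexive masa bimodules are classified, up
to multiplication by invertible operators, by their essential bilattices together with these
multiplicities, Theorem \ref{52}. For separably acting bimodules this strengthens the main
theorem of \cite{eleb}: after tensoring with $B(\ell^2)$, a spatial Morita equivalence is
realised by one pair of almost unitary operators, Theorem \ref{53}. If there are no nonzero
Boolean intervals, tensoring is unnecessary.

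In Section 6 we obtain a corresponding factorisation for onto bilattice homomorphisms and apply
it to hyperreflexivity. In the last section we extend the weak* Morita theorem of \cite{elen}
from nests to all CSLs. Sections 2 and 7 hold for arbitrary Hilbert spaces. \emph{In Sections
3--6 all Hilbert spaces are separable.}

We now fix the terminology. Let $\cl L_i$ be a CSL on $H_i$, $i=1,2$. A CSL homomorphism
$\theta:\cl L_1\to\cl L_2$ is a map preserving $0$, $I$ and arbitrary suprema and infima. A
bijective one is a CSL isomorphism. The graph
$$\cl G_\theta=\{P\oplus\theta(P):P\in\cl L_1\}$$
is a CSL on $H_1\oplus H_2$. We put
\begin{align*}
\cl V_\theta&=\{V\in B(H_1,H_2):\theta(P)^\bot VP=0\;\;\forall\,P\in\cl L_1\},\\
\cl W_\theta&=\{W\in B(H_2,H_1):P^\bot W\theta(P)=0\;\;\forall\,P\in\cl L_1\}.
\end{align*}
These are the off-diagonal corners of $\Alg{\cl G_\theta}$. An invertible operator $S$
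\emph{implements} $\theta$ if $SP(H_1)=\theta(P)(H_2)$ for all $P\in\cl L_1$. We call an
invertible operator $S$ an \emph{$\eps$-unitary} if $\|S\|,\|S^{-1}\|\le e^\eps$. The product of
an $\eps$-unitary and a $\delta$-unitary is an $(\eps+\delta)$-unitary.

A bilattice is a set $\cl S$ of pairs $(P,Q)$ of projections, acting on $H_1$ and $H_2$
respectively, which contains $(0,0),(I,0),(0,I)$ and is closed under the operations
$(P\wedge P',Q\vee Q')$ and $(P\vee P',Q\wedge Q')$. All our bilattices are strongly closed and
commutative, so the sets $\cl S_l$ and $\cl S_r$ of first and second coordinates are CSLs. The
space
$$\mathfrak M(\cl S)=\{T\in B(H_1,H_2):QTP=0\;\;\forall\,(P,Q)\in\cl S\}$$
is a reflexive masa bimodule. An onto bilattice homomorphism
$\phi\oplus\psi:\cl S^1\to\cl S^2$ consists of CSL homomorphisms
$\phi:\cl S^1_l\to\cl S^2_l$, $\psi:\cl S^1_r\to\cl S^2_r$ such that
$\cl S^2=\{(\phi(P),\psi(Q)):(P,Q)\in\cl S^1\}$. It is an isomorphism if $\phi$ and $\psi$ are
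injective.

Let $\cl U\subset B(H_1,H_2)$ be a nondegenerate reflexive masa bimodule. Let $\cl S_l$ be the
CSL generated by the projections onto the spaces $(\cl U^*N)^\bot$, $N\subset H_2$, and
$\cl S_r$ the CSL generated by the projections onto the spaces $(\cl UM)^\bot$, $M\subset H_1$.
The \emph{essential bilattice} of $\cl U$ is
$$\cl S=\{(P,Q)\in\cl S_l\times\cl S_r:Q\,\cl UP=0\}.$$
It satisfies $\mathfrak M(\cl S)=\cl U$, \cite[Section 2]{eleb}.

\begin{definition}\cite{eleb} Nondegenerate masa bimodules $\cl U_1\subset B(H_1,H_2)$ and
$\cl U_2\subset B(K_1,K_2)$ are spatially Morita equivalent if
$$\cl U_1=[\cl W_2\cl U_2\cl V_1],\qquad \cl U_2=[\cl V_2\cl U_1\cl W_1]$$
for some bimodules $\cl V_i\subset B(H_i,K_i)$, $\cl W_i\subset B(K_i,H_i)$ over the given masas
such that $[\cl V_i\cl W_i]$ and $[\cl W_i\cl V_i]$ are unital algebras, $i=1,2$.
\end{definition}

\begin{theorem}\label{11}\cite[Theorem 3.6]{eleb} For nondegenerate reflexive masa bimodules,
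spatial Morita equivalence is equivalent to isomorphism of the essential bilattices.
\end{theorem}

Our results are stated in terms of the following notions.

\begin{definition} The spaces $\cl U_1\subset B(H_1,H_2)$ and $\cl U_2\subset B(K_1,K_2)$ are
similar if $\cl U_1=B\,\cl U_2A$ for some invertible operators $A,B$. They are almost unitarily
equivalent if for every $\eps>0$ this holds with $\eps$-unitaries $A,B$.
\end{definition}

An interval of a CSL $\cl L$ is a projection $E=P-Q$ with $P,Q\in\cl L$, $Q\le P$. Restriction
to $E(H)$ is an order isomorphism of $\{L\in\cl L:Q\le L\le P\}$ onto the CSL
$\cl L|_E=\{L|_{E(H)}:L\in\cl L\}$.

\begin{definition}\label{d13} The interval $E$ is Boolean if $\cl L|_E$ is closed under
orthogonal complements. A CSL is Boolean free if it has no nonzero Boolean interval. A CSL
isomorphism $\theta:\cl L_1\to\cl L_2$ preserves multiplicity if for every Boolean interval
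$P-Q$ of $\cl L_1$ there is a unitary
$$U:(P-Q)(H_1)\to(\theta(P)-\theta(Q))(H_2)$$
such that $UL\xi=\theta(L)U\xi$ for all $L\in\cl L_1$ and $\xi\in(P-Q)(H_1)$.

A bilattice $\cl S$ is Boolean free if $\cl S_l$ and $\cl S_r$ are, and a bilattice isomorphism
$\phi\oplus\psi$ preserves multiplicity if $\phi$ and $\psi$ do.
\end{definition}

The interval $P-Q$ is Boolean iff the lattice $\{L\in\cl L:Q\le L\le P\}$ is complemented, so
isomorphisms carry Boolean intervals to Boolean intervals. On such an interval $\theta$ induces
an isomorphism between the projection lattices of two abelian von Neumann algebras, and hence a
$*$-isomorphism of these algebras. Definition \ref{d13} asks that this $*$-isomorphism be
spatial, that is, that it preserve the usual spectral multiplicity.

\begin{examples}
$(i)$ The nonzero Boolean intervals of a nest are its atoms. A nest isomorphism preserves
multiplicity iff it preserves the dimensions of the atoms.

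$(ii)$ Let $\cl L$ be the projection lattice of $L^\infty[0,1]$ acting on $L^2[0,1]$. It has no
atoms, but $I$ is a Boolean interval, and $P\mapsto P\oplus P$ does not preserve multiplicity.

$(iii)$ Give $\{0,1\}^{\bb N}$ the product order and the uniform product measure, and let
$\cl L$ be the CSL of increasing Borel sets, \cite{arv}. Changing the $n$th coordinate moves a
given Borel set by an amount which tends to $0$ in measure. So every set of positive measure
contains two distinct comparable points, and $\cl L$ is Boolean free by Lemma \ref{32}. By
Theorem \ref{42}, every separably acting CSL isomorphic to $\cl L$ is similar to it. Here
$\Alg{\cl L}$ contains no nonzero compact operator, see \cite{wag}.
\end{examples}

\section{CSL homomorphisms and almost unitary operators}

In this section we fix a CSL homomorphism $\theta:\cl L_1\to\cl L_2$. Although $\theta$ need not
extend to a normal homomorphism of $\cl L_1''$, vector states can be pulled back approximately,
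and uniformly on the lattice. The description of the closed convex hull of a CSL used below goes
back to \cite{arv}.

\begin{lemma}\label{21} For every unit vector $\xi\in H_2$ and every $\delta>0$ there is a unit
vector $\eta\in H_1$ such that
\begin{equation}\label{close}
\big|\,\|P\eta\|^2-\|\theta(P)\xi\|^2\big|\le\delta\qquad\forall\,P\in\cl L_1.
\end{equation}
\end{lemma}

\begin{proof}
Let $\cl C$ be the strong closure of the convex hull of $\cl G_\theta$. It is a weak* compact
convex set of commuting positive contractions. We claim that every $A\in\cl C$ satisfies
\begin{equation}\label{spec}
\chi_{(t,\infty)}(A)\in\cl G_\theta\qquad\forall\,t\in\bb R.
\end{equation}
If $A=\sum_ia_iR_i$ is a convex combination of elements of $\cl G_\theta$, then
$\chi_{(t,\infty)}(A)$ is the supremum of the projections $\wedge_{i\in J}R_i$ over the sets $J$
with $\sum_{i\in J}a_i>t$, so (\ref{spec}) holds. Next, (\ref{spec}) is equivalent to
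\begin{equation}\label{spec2}
(sI-A)_+\,\Alg{\cl G_\theta}\,(A-sI)_+=0\qquad\forall\,s\in\bb R.
\end{equation}
Indeed, (\ref{spec}) clearly implies (\ref{spec2}). Conversely, (\ref{spec2}) gives
$\chi_{(-\infty,t]}(A)\Alg{\cl G_\theta}\chi_{(s,\infty)}(A)=0$ for $s>t$, and we let $s$
decrease to $t$ and use the reflexivity of $\cl G_\theta$. Condition (\ref{spec2}) passes to
strong limits of positive contractions, which proves the claim.

Thus $\chi_{(t,\infty)}(A_2)=\theta(\chi_{(t,\infty)}(A_1))$ whenever $A_1\oplus A_2\in\cl C$.
For commuting selfadjoint operators $A,B$ and $c\in\bb R$ we have
$$A\le B+cI\iff\chi_{(t+c,\infty)}(A)\le\chi_{(t,\infty)}(B)\quad\forall\,t\in\bb R.$$
Since $\theta$ preserves order, it follows that for $T=T_1\oplus T_2\in\cl C-\cl C$ the
inequality $T_1\le cI$ implies $T_2\le cI$. Hence, with $\omega$ ranging over the normal states
of $\cl L_1''$,
$$\inf_\omega\big(\langle T_2\xi,\xi\rangle-\omega(T_1)\big)\le0
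\qquad\forall\,T\in\cl C-\cl C.$$
The expression in brackets is affine in each variable and weak* continuous in $T$, and
$\cl C-\cl C$ is compact and convex. By the minimax theorem \cite{fan} there is one normal state
$\omega$ such that $\langle T_2\xi,\xi\rangle-\omega(T_1)\le\delta$ for all $T\in\cl C-\cl C$.
A normal state of an abelian von Neumann algebra is a vector state, so $\omega$ is given by a
unit vector $\eta$. Now take $T=\pm(P\oplus\theta(P))$.
\end{proof}

The next proof combines the coupling argument for stochastically ordered measures \cite{str}
with the norm estimate for pseudointegral operators \cite{arv}.

\begin{lemma}\label{22} If the unit vectors $\eta,\xi$ satisfy (\ref{close}), then there are
contractions $V\in\cl V_\theta$, $W\in\cl W_\theta$ such that
$$\|V\eta-\xi\|^2\le2\delta,\qquad\|W\xi-\eta\|^2\le2\delta.$$
\end{lemma}

\begin{proof}
Fix $P_1,\dots,P_n\in\cl L_1$ and order $\{0,1\}^n$ coordinatewise. For $a\in\{0,1\}^n$ put
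$E_a=\prod_{a_i=1}P_i\prod_{a_i=0}P_i^\bot$, and define $F_a$ in the same way from the
projections $\theta(P_i)$. The numbers $p_a=\|E_a\eta\|^2$ and $q_a=\|F_a\xi\|^2$ define
probability measures $p,q$. For $J\subset\{0,1\}^n$ let $\up J$ be the set of points which
dominate a point of $J$. Then
$$\sum_{a\in\up J}E_a=\bigvee_{a\in J}\bigwedge_{a_i=1}P_i\in\cl L_1,$$
and $\theta$ sends this projection to $\sum_{a\in\up J}F_a$. So
$p(J)\le p(\up J)\le q(\up J)+\delta$.

Form a network from a source, two copies of $\{0,1\}^n$ and a sink. Join the source to $a$ in
the first copy with capacity $p_a$, join $a$ to every $b\ge a$ in the second copy with infinite
capacity, and join $b$ to the sink with capacity $q_b$. A finite cut which leaves the subset $J$
of the first copy on the side of the source has capacity at least
$1-p(J)+q(\up J)\ge1-\delta$. By the max-flow min-cut theorem there are numbers $m_{ab}\ge0$,
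vanishing unless $a\le b$, such that
$$\sum_bm_{ab}\le p_a,\qquad\sum_am_{ab}\le q_b,\qquad\sum_{a,b}m_{ab}\ge1-\delta.$$
Summing over the pairs with $m_{ab}>0$, define
$$V\zeta=\sum\frac{m_{ab}}{p_aq_b}\langle\zeta,E_a\eta\rangle F_b\xi,\qquad\zeta\in H_1.$$
The Cauchy--Schwarz and Bessel inequalities give
$$|\langle V\zeta,\zeta'\rangle|^2\le
\Big(\sum m_{ab}\frac{|\langle\zeta,E_a\eta\rangle|^2}{p_a^2}\Big)
\Big(\sum m_{ab}\frac{|\langle\zeta',F_b\xi\rangle|^2}{q_b^2}\Big)
\le\|\zeta\|^2\|\zeta'\|^2.$$
Moreover $\langle V\eta,\xi\rangle=\sum m_{ab}\ge1-\delta$, and $\theta(P_i)^\bot VP_i=0$
because $a\le b$ and $a_i=1$ force $b_i=1$.

By weak* compactness of the unit ball there is a contraction $V\in\cl V_\theta$ with
$\langle V\eta,\xi\rangle\ge1-\delta$, and so $\|V\eta-\xi\|^2\le2\delta$. Since also
$q(J)\le p(\up J)+\delta$, exchanging the roles of $(E_a,\eta)$ and $(F_a,\xi)$ gives $W$.
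\end{proof}

We now turn a contraction which almost exchanges two vectors into an almost unitary operator.
We use an imaginary power of an accretive operator, whose norm estimate is classical
\cite{kato}. A related use of fractional powers, to produce nearly positive elements of
nonselfadjoint algebras, is due to Blecher and Read \cite{br}.

\begin{lemma}\label{23} For every $\eps>0$ there is a constant $M_\eps$ with the following
property. If $T$ is a contraction in a unital norm closed algebra $\cl A\subset B(H)$, then
there is an $\eps$-unitary $G$ with $G,G^{-1}\in\cl A$ such that for all $\zeta,\eta,\xi\in H$
$$\|G\zeta-\zeta\|\le M_\eps\|T\zeta\|,\qquad
\|G\eta-i\xi\|\le M_\eps\big(\|T\eta-\xi\|+\|T\xi-\eta\|\big).$$
\end{lemma}

\begin{proof}
Put $c=2\eps/\pi$ and choose $r\in(0,1)$ with $c\log\frac{1+r}{1-r}=\frac\pi2$. The function
$$g(z)=\exp\Big(ic\log\frac{1+rz}{1-rz}\Big)$$
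is analytic for $|z|<1/r$. The fraction has positive real part there, so
$e^{-\eps}\le|g|\le e^\eps$. Also $g(0)=1$ and $g(\pm1)=\pm i$. Put $G=g(T)$. Then $G$ and
$G^{-1}=(1/g)(T)$ belong to $\cl A$, and $G$ is an $\eps$-unitary by von Neumann's inequality.

For $\lambda\in\{0,1,-1\}$ write $g(z)-g(\lambda)=h_\lambda(z)(z-\lambda)$, and let $M_\eps$
bound the three functions $|h_\lambda|$ on the closed unit disc. Then
$$\|G\zeta-g(\lambda)\zeta\|\le M_\eps\|T\zeta-\lambda\zeta\|.$$
For $\lambda=0$ this is the first inequality. For the second, apply it to $\lambda=\pm1$ and
$\zeta_\pm=(\eta\pm\xi)/2$, and note that $\zeta_++\zeta_-=\eta$ and
$i\zeta_+-i\zeta_-=i\xi$.
\end{proof}

\section{Boolean intervals}

Let $X=\{0,1\}^{\bb N}$, with the product topology and the product order, and let
$X_n=\{x\in X:x_n=1\}$. We write $x<y$ if $x\le y$ and $x\ne y$. For $\alpha\subset X$ put
$\up\alpha=\{y:y\ge x\text{ for some }x\in\alpha\}$. The set $\alpha$ is increasing if
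$\alpha=\up\alpha$, and it is an antichain if it contains no pair $x<y$. The $2^n$ clopen sets
obtained by fixing the first $n$ coordinates are called $n$-cells. Scalar measures are always
positive finite Borel measures.

A spectral measure $\mathsf E$ on $X$ is a \emph{coordinate measure} for the CSL $\cl L$ if
$$\cl L=\{\mathsf E(\alpha):\alpha\text{ is an increasing Borel set}\}.$$
The following is Arveson's representation theorem \cite{arv}. We recall its proof.

\begin{lemma}\label{31} Every separably acting CSL has a coordinate measure.
\end{lemma}

\begin{proof}
Choose a strongly dense sequence $(P_n)$ in $\cl L$, and let $\mathsf E$ be the spectral measure
with $\mathsf E(X_n)=P_n$. By separability it has the same null sets as some scalar measure. If
$P_{n_k}\to P$ strongly, we may pass to a subsequence along which $\chi_{X_{n_k}}$ converges
almost everywhere. Then $P=\mathsf E(\liminf_kX_{n_k})$, and this set is increasing.

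Conversely, if $\kappa$ is compact, then
$$\up\kappa=\bigcap_n\{y:\text{there is }x\in\kappa\text{ with }x_j\le y_j
\text{ for all }j\le n\}.$$
Each set on the right is a finite union of finite intersections of the $X_j$. So $\up\kappa$ is
closed and $\mathsf E(\up\kappa)\in\cl L$. If $\alpha$ is an increasing Borel set, then by
regularity $\mathsf E(\alpha)$ is the supremum of the $\mathsf E(\up\kappa)$ over the compact
sets $\kappa\subset\alpha$.
\end{proof}

Let $\theta:\cl L_1\to\cl L_2$ be an onto CSL homomorphism. A coordinate measure $\mathsf E$ for
$\cl G_\theta$ takes its values in $\cl G_\theta''$, so it splits as
$\mathsf E=\mathsf E_1\oplus\mathsf E_2$. Here $\mathsf E_i$ is a coordinate measure for
$\cl L_i$, and
\begin{equation}\label{coord}
\theta(\mathsf E_1(\alpha))=\mathsf E_2(\alpha)\quad\text{for every increasing Borel set }\alpha.
\end{equation}

\begin{lemma}\label{32} Let $\mathsf E$ be a coordinate measure for $\cl L$.

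$(i)$ If $\kappa$ is a compact antichain, then $\up\kappa$ and $\up\kappa\setminus\kappa$ are
increasing Borel sets and $\mathsf E(\kappa)$ is a Boolean interval.

$(ii)$ $\cl L$ is Boolean free iff $\mathsf E$ vanishes on all compact antichains.
\end{lemma}

\begin{proof}
$(i)$ Since $\kappa$ is an antichain, $\up\kappa\setminus\kappa$ is the set of points lying
strictly above a point of $\kappa$. Hence $\beta\cup(\up\kappa\setminus\kappa)$ is increasing
for every Borel set $\beta\subset\kappa$. So $\mathsf E(\kappa)$ is an interval, and the
restriction of $\cl L$ to it consists of all the projections $\mathsf E(\beta)$,
$\beta\subset\kappa$.

$(ii)$ One direction follows from $(i)$. Let $\mathsf E(\beta)\ne0$ be a Boolean interval. For
every $n$ there is an increasing Borel set $\alpha_n$ with
$\mathsf E(\beta\setminus X_n)=\mathsf E(\beta\cap\alpha_n)$. After removing a null set from
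$\beta$ we have $\beta\setminus X_n=\beta\cap\alpha_n$ for all $n$. If $x\le y$ are in $\beta$
and $x_n=0$, then $x\in\alpha_n$, so $y\in\alpha_n$, so $y_n=0$. Thus $\beta$ is an antichain.
By regularity it has a compact subset which is not null.
\end{proof}

For $N\ge2$ let
$$\Gamma_N=\{(x^1,\dots,x^N)\in X^N:x^1<x^2<\dots<x^N\}.$$
We call its elements chains. It is the intersection of a closed and an open set, hence
$\sigma$-compact. If $\lambda$ is a measure on $\Gamma_N$, then $\bar\lambda$ denotes the
average of its $N$ marginals. The duality step in the next proof is a form of Arveson's null set
theorem \cite{arv}, see also \cite{kel}. The decomposition into antichains is Mirsky's argument.

\begin{lemma}\label{33} Let $\nu$ be a probability measure on $X$ which vanishes on compact
antichains, and let $N\ge2$. Then $\nu=\bar\lambda$ for some probability measure $\lambda$ on
$\Gamma_N$.
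\end{lemma}

\begin{proof}
We claim that for every nonzero measure $\tau\le\nu$ there is a nonzero measure $\lambda$ on
$\Gamma_N$ with $\bar\lambda\le\tau$. Suppose that this fails for $\tau$.

Fix a nonempty compact set $\Delta\subset\Gamma_N$. Let $c_n$ be the largest mass of a measure
$\lambda$ on $\Delta$ such that $\bar\lambda(\sigma)\le\tau(\sigma)$ for all $n$-cells $\sigma$.
This is a finite linear program, whose variables are the masses of those products of $n$-cells
which meet $\Delta$. By duality there is a function $f_n\ge0$ on $X$, constant on $n$-cells,
such that
$$\int f_n\,d\tau=c_n,\qquad\frac1N\sum_{i=1}^Nf_n(x^i)\ge1
\quad\forall\,(x^1,\dots,x^N)\in\Delta.$$
Any weak* cluster point $\lambda$ of a sequence of maximising measures satisfies
$\bar\lambda\le\tau$ on clopen sets, hence on Borel sets, and is therefore $0$. So $c_n\to0$.
Choose a subsequence with $\sum_kc_{n_k}<\infty$. The set where $\sum_kf_{n_k}=\infty$ is
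$\tau$-null and contains a term of every chain in $\Delta$.

As $\Gamma_N$ is $\sigma$-compact, one $\tau$-null set contains a term of every chain in
$\Gamma_N$. Choose a compact set $\kappa$ disjoint from it with $\tau(\kappa)>0$. Let $\kappa_j$
be the set of last terms of strictly increasing $j$-tuples in $\kappa$. These sets are
$\sigma$-compact, $\kappa=\kappa_1\supset\dots\supset\kappa_N=\emptyset$, and each
$\kappa_j\setminus\kappa_{j+1}$ is an antichain. One of these antichains has a compact subset of
positive measure. This contradiction proves the claim.

Now choose measures $\lambda_1,\lambda_2,\dots$ on $\Gamma_N$ successively, so that
$\bar\lambda_k\le\nu-\sum_{j<k}\bar\lambda_j$ and the mass of $\lambda_k$ is at least half the
supremum allowed by this condition. Put $\lambda=\sum_k\lambda_k$. Then $\bar\lambda\le\nu$, and
the masses of the $\lambda_k$ tend to $0$. If $\nu-\bar\lambda\ne0$, the claim gives a nonzero
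measure which was allowed at every step, which is impossible.
\end{proof}

\begin{lemma}\label{34} Let $\nu$ be as in Lemma \ref{33}, let $\mu$ be a measure on $X$, and
let $0<\delta<1$. There are a clopen set $\sigma$ and a probability measure $\nu'$, dominated by
a multiple of $\nu$, such that $\mu(\sigma)<\delta$, $\nu'(\sigma)=1$ and
$$|\nu'(\alpha)-\nu(\alpha)|\le2\delta\quad\text{for every increasing Borel set }\alpha.$$
\end{lemma}

\begin{proof}
Choose in turn an integer $m\ge1/\delta$, a number $p\in(0,1)$ with $p\mu(X)<\delta/3$, and an
integer $k$ with $m(1-p)^k<\delta/3$. Put $N=km$ and take $\lambda$ from Lemma \ref{33}. Divide
each chain into $m$ blocks of $k$ consecutive terms. The terms of a chain are distinct, so we
can fix $n$ such that the chains with two terms in the same $n$-cell have $\lambda$-measure less
than $\delta/3$.

Select each $n$-cell independently with probability $p$, and let $\sigma$ be the union of the
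selected cells. Let $\Gamma_\sigma$ be the set of chains all of whose blocks meet $\sigma$. A
chain whose terms lie in distinct cells is outside $\Gamma_\sigma$ with probability at most
$m(1-p)^k$. So the expectation of $\mu(\sigma)+\lambda(\Gamma_N\setminus\Gamma_\sigma)$ is less
than $\delta$. Fix $\sigma$ for which this sum is less than $\delta$, and let $\lambda'$ be the
normalised restriction of $\lambda$ to $\Gamma_\sigma$. Then
$|\overline{\lambda'}(\beta)-\nu(\beta)|\le\delta$ for every Borel set $\beta$.

For a chain $\mathbf x\in\Gamma_\sigma$ let $y_j(\mathbf x)$ be the first term of its $j$th
block which lies in $\sigma$. Define
$$\nu'(\beta)=\int\frac1m\sum_{j=1}^m\chi_\beta(y_j(\mathbf x))\,d\lambda'(\mathbf x).$$
Then $\nu'(\sigma)=1$ and $\nu'\le k\overline{\lambda'}\le k(1-\delta)^{-1}\nu$. If $\alpha$ is
increasing, the terms of $\mathbf x$ which lie in $\alpha$ form a final segment. So every block,
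with at most one exception, is contained in $\alpha$ or disjoint from it. Therefore
$$\Big|\frac1m\sum_{j=1}^m\chi_\alpha(y_j(\mathbf x))-\frac1N\sum_{i=1}^N\chi_\alpha(x^i)\Big|
\le\frac1m\le\delta.$$
Integration gives $|\nu'(\alpha)-\overline{\lambda'}(\alpha)|\le\delta$.
\end{proof}

From now on we regard $H_1$ and $H_2$ as subspaces of $H_1\oplus H_2$.

\begin{lemma}\label{35} Let $\theta:\cl L_1\to\cl L_2$ be an onto CSL homomorphism with
$\cl L_2$ Boolean free. Let $\xi\in H_2$ be a unit vector, $F\subset H_1$ a finite set and
$\gamma>0$. There are a unit vector $\eta\in H_1$ and a contraction $T\in\Alg{\cl G_\theta}$
such that
$$\|T\eta-\xi\|<\gamma,\qquad\|T\xi-\eta\|<\gamma,\qquad\|T\zeta\|<\gamma
\quad\forall\,\zeta\in F.$$
\end{lemma}

\begin{proof}
Take $\mathsf E_1,\mathsf E_2$ as in (\ref{coord}) and $\delta\in(0,1)$ with
$4\sqrt\delta<\gamma$. Put
$$\mu(\beta)=\sum_{\zeta\in F}\|\mathsf E_1(\beta)\zeta\|^2,\qquad
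\nu(\beta)=\|\mathsf E_2(\beta)\xi\|^2.$$
By Lemma \ref{32}, $\nu$ vanishes on compact antichains. Take $\sigma,\nu'$ from Lemma \ref{34}.
The unit vector $\xi'=\big(\int(d\nu'/d\nu)^{1/2}\,d\mathsf E_2\big)\xi$ satisfies
$\|\mathsf E_2(\beta)\xi'\|^2=\nu'(\beta)$.

The function $\chi_\sigma$ is a polynomial in the coordinates, so it is a finite linear
combination of characteristic functions of increasing clopen sets. Hence Lemma \ref{21}, applied
to $\xi'$ with a sufficiently small tolerance, gives a unit vector $\eta\in H_1$ such that
$$\|\mathsf E_1(\sigma)\eta\|^2\ge1-\delta\quad\text{and}\quad
\big|\,\|\mathsf E_1(\alpha)\eta\|^2-\nu'(\alpha)\big|\le\delta$$
for every increasing Borel set $\alpha$. So $\eta$ and $\xi$ satisfy (\ref{close}) with
$3\delta$ in place of $\delta$. Take $V,W$ from Lemma \ref{22} and put
$$T=\begin{pmatrix}0&W\\V\mathsf E_1(\sigma)&0\end{pmatrix}.$$
Since $\mathsf E_1(\sigma)$ commutes with $\cl L_1$, this is a contraction in
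$\Alg{\cl G_\theta}$. We have $\|T\eta-\xi\|\le\sqrt\delta+\sqrt{6\delta}$,
$\|T\xi-\eta\|\le\sqrt{6\delta}$, and $\|T\zeta\|^2\le\mu(\sigma)<\delta$ for $\zeta\in F$.
\end{proof}

\section{Similarity of CSLs}

We first prove an absorption theorem. Its statement is modelled on the theorems of Voiculescu
\cite{voi} and Andersen \cite{and}. The passage to the limit is a one-sided approximate
intertwining, of the kind used in the classification of C*-algebras \cite[Section 2.3]{ror}.

\begin{theorem}\label{41} Let $\theta:\cl L_1\to\cl L_2$ be an onto homomorphism between
separably acting CSLs, with $\cl L_2$ Boolean free. For every $\eps>0$ the isomorphism
$P\mapsto P\oplus\theta(P)$ is implemented by an $\eps$-unitary $S:H_1\to H_1\oplus H_2$.
\end{theorem}

\begin{proof}
We may assume that $H_2\ne0$. Put $H=H_1\oplus H_2$ and $\cl A=\Alg{\cl G_\theta}$. We claim
that for every $\gamma>0$, finite set $F\subset H_1$ and vector $\omega\in H$ there are a
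$\gamma$-unitary $G$ with $G,G^{-1}\in\cl A$ and a vector $\omega'\in H_1$ such that
\begin{equation}\label{step}
\|G\omega'-\omega\|<\gamma,\qquad\|G\zeta-\zeta\|<\gamma\quad\forall\,\zeta\in F.
\end{equation}
Write $\omega=\zeta_0+t\xi$, where $\zeta_0\in H_1$, $t\ge0$ and $\xi$ is a unit vector of
$H_2$. Apply Lemma \ref{35} to $\xi$ and $F\cup\{\zeta_0\}$, with a tolerance $\gamma'$ such
that $(1+2t)M_\gamma\gamma'<\gamma$. This gives $\eta$ and $T$. Let $G$ be the $\gamma$-unitary
obtained from $T$ by Lemma \ref{23}, and put $\omega'=\zeta_0-it\eta$. Since
$G\omega'-\omega=(G\zeta_0-\zeta_0)-it(G\eta-i\xi)$, we obtain (\ref{step}).

Let $(\zeta_n)_{n\ge1}$ be dense in $H_1$, and let $(\omega_n)_{n\ge1}$ list a countable dense
subset of $H$, each element infinitely often. Put $\gamma_n=2^{-n}\eps$ and $S_0=I$. Suppose that
$S_{n-1}$ and $\omega_1',\dots,\omega'_{n-1}$ have been chosen. Apply the claim to
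$$\gamma_n,\qquad F_n=\{\zeta_j,\omega_j':1\le j<n\},\qquad S_{n-1}^{-1}\omega_n,$$
to obtain $G_n$ and $\omega_n'$, and put $S_n=S_{n-1}G_n$. Each $S_n$ is an $\eps$-unitary,
$S_n,S_n^{-1}\in\cl A$, and
$$\|S_n\omega_n'-\omega_n\|\le e^\eps\gamma_n,\qquad
\|S_n\zeta-S_{n-1}\zeta\|\le e^\eps\gamma_n\quad\forall\,\zeta\in F_n.$$
Hence $S\zeta=\lim_nS_n\zeta$ exists for each $\zeta=\zeta_j$, and so for every $\zeta\in H_1$.
It satisfies $e^{-\eps}\|\zeta\|\le\|S\zeta\|\le e^\eps\|\zeta\|$. Also
$$\|S\omega_n'-\omega_n\|\le e^\eps\sum_{k\ge n}\gamma_k\to0,$$
so $S$ has dense range. Thus $S:H_1\to H$ is an $\eps$-unitary.

Let $P\in\cl L_1$ and let $R$ be the range of $P\oplus\theta(P)$. It is invariant under all the
operators $S_n$ and $S_n^{-1}$. If $\zeta\in P(H_1)\subset R$, then $S\zeta\in R$. Conversely,
if $\zeta\in H_1$ and $S\zeta\in R$, then
$$\zeta=\lim_nS_n^{-1}S\zeta\in R\cap H_1=P(H_1).$$
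Therefore $SP(H_1)=R$.
\end{proof}

\begin{theorem}\label{42} (Similarity Theorem) Let $\theta:\cl L_1\to\cl L_2$ be an isomorphism
between separably acting CSLs. The following are equivalent:

$(i)$ $\theta$ preserves multiplicity.

$(ii)$ For every $\eps>0$, $\theta$ is implemented by an $\eps$-unitary.

$(iii)$ $\theta$ is implemented by an invertible operator.

$(iv)$ For every $\eps>0$ there is a unitary $U$ such that $\|UPU^*-\theta(P)\|\le\eps$ for all
$P\in\cl L_1$.
\end{theorem}

\begin{proof}
$(i)\Rightarrow(ii)$. Take $\mathsf E=\mathsf E_1\oplus\mathsf E_2$ as in (\ref{coord}). Since
$\mathsf E$ has the same null sets as a finite measure, there is a countable union
$Z=\cup_n\kappa_n$ of compact antichains such that $\mathsf E(\kappa\setminus Z)=0$ for every
compact antichain $\kappa$. With respect to the decompositions
$H_i=\mathsf E_i(Z)H_i\oplus\mathsf E_i(X\setminus Z)H_i$ write
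$$P=\rho_1(P)\oplus\pi_1(P),\qquad\theta(P)=\rho_2(P)\oplus\pi_2(P),\qquad P\in\cl L_1.$$
Each $\pi_i$ is a homomorphism onto a CSL with coordinate measure
$\beta\mapsto\mathsf E_i(\beta\setminus Z)$. By Lemma \ref{32}$(ii)$ this CSL is Boolean free.

By Lemma \ref{32}$(i)$ and (\ref{coord}), $\mathsf E_1(\kappa_n)$ is a Boolean interval $P-Q$
with $\theta(P)-\theta(Q)=\mathsf E_2(\kappa_n)$. So there is a unitary
$U_n:\mathsf E_1(\kappa_n)H_1\to\mathsf E_2(\kappa_n)H_2$ which intertwines $\mathsf E_1(X_j)$
and $\mathsf E_2(X_j)$ for all $j$. It then intertwines $\mathsf E_1(\beta)$ and
$\mathsf E_2(\beta)$ for all Borel sets $\beta$. Restrict $U_n$ to the range of
$\mathsf E_1(\kappa_n\setminus\cup_{j<n}\kappa_j)$ and take the direct sum over $n$. We obtain a
unitary which intertwines $\rho_1$ and $\rho_2$. Now $\theta$ is the composition
\begin{align*}
P\;\mapsto\;P\oplus\pi_2(P)&=\rho_1(P)\oplus\pi_1(P)\oplus\pi_2(P)\\
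&\mapsto\;\rho_2(P)\oplus\pi_2(P)\oplus\pi_1(P)=\theta(P)\oplus\pi_1(P)\;\mapsto\;\theta(P).
\end{align*}
The middle map is implemented by a unitary. By Theorem \ref{41}, applied to $\pi_2$ and to
$\pi_1\circ\theta^{-1}$, the other two are implemented by $\eps/2$-unitaries.

$(ii)\Rightarrow(iii)$ is trivial.

$(ii)\Rightarrow(iv)$. Let $S=U|S|$ be a $\delta$-unitary implementing $\theta$. Then $\|S-U\|$
and $\|S^{-1}-U^*\|$ are at most $e^\delta-1$. Since $\theta(P)^\bot SP=0$ and
$P^\bot S^{-1}\theta(P)=0$,
$$\|UP-\theta(P)U\|=\|\theta(P)^\bot UP-\theta(P)UP^\bot\|\le2(e^\delta-1).$$

For the remaining implications fix a Boolean interval $E=P-Q$ and put $F=\theta(P)-\theta(Q)$.
The map $\theta_0:L|_{E(H_1)}\mapsto\theta(L)|_{F(H_2)}$ is an isomorphism between the Boolean
algebras $\cl L_1|_E$ and $\cl L_2|_F$. It suffices to find an invertible operator $S_0$ with
$S_0R=\theta_0(R)S_0$ for all $R\in\cl L_1|_E$. Indeed, $S_0^*S_0$ then commutes with every $R$,
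so the unitary factor of $S_0$ satisfies the same relations.

$(iii)\Rightarrow(i)$. Let $S$ implement $\theta$ and put $S_0=FS|_{E(H_1)}$. This is the
operator induced by $S$ from $P(H_1)/Q(H_1)$ to $\theta(P)(H_2)/\theta(Q)(H_2)$, so it is
invertible. It maps the range of every $R\in\cl L_1|_E$ into the range of $\theta_0(R)$. Applying
this to $R$ and to its complement gives $S_0R=\theta_0(R)S_0$.

$(iv)\Rightarrow(i)$. Take $U$ for $\eps=1/5$ and put $U_0=FU|_{E(H_1)}$. Since
$\|UE-FU\|\le2\eps$, both $U_0$ and $U_0^*$ are bounded below by $1-2\eps$. The symmetries
$s=2R-I$, $R\in\cl L_1|_E$, form an abelian group, and $s\mapsto s'=2\theta_0(R)-I$ is a group
homomorphism. We have $\|s'U_0s-U_0\|\le2\eps$. Averaging $s'U_0s$ with respect to an invariant
mean gives an operator $S_0$ with $S_0s=s'S_0$ for all $s$ and $\|S_0-U_0\|\le2\eps$. Both $S_0$
and $S_0^*$ are bounded below by $1-4\eps>0$, so $S_0$ is invertible.
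\end{proof}

We write $H^\infty=H\otimes\ell^2$, and $P^\infty=P\otimes I$ for the ampliation of $P$ to
$H^\infty$.

\begin{corollary}\label{43} Let $\theta:\cl L_1\to\cl L_2$ be any isomorphism between separably
acting CSLs. For every $\eps>0$ the isomorphism $P^\infty\mapsto\theta(P)^\infty$ is implemented
by an $\eps$-unitary.
\end{corollary}

\begin{proof}
On each Boolean interval, $\theta$ induces a $*$-isomorphism of abelian von Neumann algebras. A
$*$-isomorphism between separably acting von Neumann algebras becomes spatial after infinite
ampliation. So the ampliation of $\theta$ preserves multiplicity.
\end{proof}

\begin{corollary}\label{44} Two separably acting CSL algebras are isomorphic as complex algebras
iff there is a multiplicity preserving isomorphism between their lattices. In this case they are
conjugate by an $\eps$-unitary for every $\eps>0$.
\end{corollary}

\begin{proof}
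Gilfeather and Moore \cite{gm} proved that every algebraic isomorphism from $\Alg{\cl L_1}$ onto
$\Alg{\cl L_2}$ is an automorphism of $\Alg{\cl L_1}$ followed by conjugation by an invertible
operator. By reflexivity, an invertible operator $S$ satisfies
$S\Alg{\cl L_1}S^{-1}=\Alg{\cl L_2}$ iff it implements an isomorphism of $\cl L_1$ onto
$\cl L_2$. Now apply Theorem \ref{42}.
\end{proof}

\begin{remark}
The compactness assertion in the theorem for nests does not extend to CSLs. Let $\cl L$ be the
CSL on $L^2([0,1]^2)$ given by the Borel sets which are increasing in the second variable. As in
the proof of Lemma \ref{32}$(ii)$, a Boolean interval is carried by a set which meets every
vertical line at most once. So $\cl L$ is Boolean free, and $P\mapsto P\oplus P$ is implemented
by invertible operators. For any such operator $S$, the operator $S^*S-I$ commutes with the
nonatomic algebra $L^\infty[0,1]\otimes I$, so it is compact only if it is $0$. But $S$ is not
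unitary, because $\cl L'$ is abelian and $\{P\oplus P:P\in\cl L\}'$ is not.
\end{remark}

\section{Similarity and Morita equivalence of masa bimodules}

In this section $\cl U_1\subset B(H_1,H_2)$ and $\cl U_2\subset B(K_1,K_2)$ are nondegenerate
reflexive masa bimodules acting on separable Hilbert spaces, and $\cl S^1,\cl S^2$ are their
essential bilattices.

\begin{lemma}\label{51} Let $A\in B(H_1,K_1)$ and $B\in B(H_2,K_2)$ be invertible. Then
$\cl U_1=B^*\cl U_2A$ iff there is a bilattice isomorphism $\phi\oplus\psi:\cl S^1\to\cl S^2$
such that $A$ implements $\phi$ and $B$ implements $\psi$.
\end{lemma}

\begin{proof}
If $A,B$ implement CSL isomorphisms $\phi,\psi$ defined on $\cl S^1_l,\cl S^1_r$, then for all
$T\in B(K_1,K_2)$, $P\in\cl S^1_l$ and $Q\in\cl S^1_r$
\begin{equation}\label{ann}
QB^*TAP=0\iff\psi(Q)T\phi(P)=0.
\end{equation}
Since $\cl U_i=\mathfrak M(\cl S^i)$, this proves the sufficiency.

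Suppose that $\cl U_1=B^*\cl U_2A$. For $M\subset H_1$ and $N\subset H_2$ we have
$$A\big((\cl U_1^*N)^\bot\big)=(\cl U_2^*BN)^\bot,\qquad
B\big((\cl U_1M)^\bot\big)=(\cl U_2AM)^\bot.$$
Invertible operators preserve intersections and closed spans. So $A$ and $B$ implement CSL
isomorphisms $\phi:\cl S^1_l\to\cl S^2_l$ and $\psi:\cl S^1_r\to\cl S^2_r$. By (\ref{ann}),
$(P,Q)\in\cl S^1$ iff $(\phi(P),\psi(Q))\in\cl S^2$.
\end{proof}

\begin{theorem}\label{52} The following are equivalent:

$(i)$ There is a multiplicity preserving isomorphism of $\cl S^1$ onto $\cl S^2$.

$(ii)$ $\cl U_1$ and $\cl U_2$ are almost unitarily equivalent.

$(iii)$ $\cl U_1$ and $\cl U_2$ are similar.
\end{theorem}

\begin{proof}
If $\phi\oplus\psi$ is as in $(i)$, Theorem \ref{42} gives $\eps$-unitaries $A,B$ implementing
$\phi,\psi$, and $\cl U_1=B^*\cl U_2A$ by Lemma \ref{51}. Clearly $(ii)$ implies $(iii)$. If
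$(iii)$ holds, Lemma \ref{51} gives a bilattice isomorphism whose components are implemented by
invertible operators. By Theorem \ref{42} they preserve multiplicity.
\end{proof}

For a weak* closed space $\cl U\subset B(H_1,H_2)$ let
$\cl U^\infty=\cl U\bar\otimes B(\ell^2)$. This is the space of operators in
$B(H_1^\infty,H_2^\infty)$ whose matrix entries lie in $\cl U$. For a bilattice $\cl S$ let
$\cl S^\infty=\{(P^\infty,Q^\infty):(P,Q)\in\cl S\}$. Then
$\mathfrak M(\cl S^\infty)=\mathfrak M(\cl S)^\infty$.

\begin{theorem}\label{53} The following are equivalent:

$(i)$ $\cl U_1$ and $\cl U_2$ are spatially Morita equivalent.

$(ii)$ $\cl S^1$ and $\cl S^2$ are isomorphic.

$(iii)$ $\cl U_1^\infty$ and $\cl U_2^\infty$ are almost unitarily equivalent.

$(iv)$ $\cl U_1^\infty$ and $\cl U_2^\infty$ are similar.

\noindent If $\cl S^1$ is Boolean free, these conditions hold iff $\cl U_1$ and $\cl U_2$
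themselves are almost unitarily equivalent.
\end{theorem}

\begin{proof}
The equivalence of $(i)$ and $(ii)$ is Theorem \ref{11}. If $M\subset H_1^\infty$ and
$M_0\subset H_1$ is the set of all coordinates of vectors in $M$, then
$(\cl U_1^\infty M)^\bot=(\cl U_1M_0)^\bot\otimes\ell^2$. The same holds for $\cl U_1^*$,
$\cl U_2$ and $\cl U_2^*$. Hence the essential bilattice of $\cl U_i^\infty$ is
$(\cl S^i)^\infty$, which is isomorphic to $\cl S^i$. By the proof of Corollary \ref{43}, every
isomorphism of $(\cl S^1)^\infty$ onto $(\cl S^2)^\infty$ preserves multiplicity. So $(ii)$,
$(iii)$ and $(iv)$ are equivalent by Theorem \ref{52}. If $\cl S^1$ is Boolean free, then every
isomorphism of $\cl S^1$ onto $\cl S^2$ preserves multiplicity, and Theorem \ref{52} applies to
$\cl U_1$ and $\cl U_2$.
\end{proof}

\section{Onto bilattice homomorphisms}

In this section $\phi\oplus\psi:\cl S^1\to\cl S^2$ is an onto homomorphism between separably
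acting bilattices, not necessarily essential, and
$$\cl U_1=\mathfrak M(\cl S^1)\subset B(H_1,H_2),\qquad
\cl U_2=\mathfrak M(\cl S^2)\subset B(K_1,K_2).$$
By \cite[Theorem 4.2]{eleb} there are bimodules $\cl V_i,\cl W_i$ with
$\cl U_2=[\cl V_2\cl U_1\cl W_1]$, $\cl W_2\cl U_2\cl V_1\subset\cl U_1$ and
$I\in[\cl V_i\cl W_i]$. We replace each of them by one row or column of norm close to $1$.

\begin{theorem}\label{61} For every $\eps>0$ there are operators $V_i\in B(H_i^\infty,K_i)$ and
$W_i\in B(K_i,H_i^\infty)$, $i=1,2$, of norm at most $e^\eps$ such that
$$V_iW_i=I,\qquad V_2\,\cl U_1^\infty W_1=\cl U_2,\qquad W_2\,\cl U_2V_1\subset\cl U_1^\infty.$$
If $\cl S^2$ is Boolean free, the same holds with $H_i$ and $\cl U_1$ in place of $H_i^\infty$
and $\cl U_1^\infty$.
\end{theorem}

\begin{proof}
By Corollary \ref{43}, the isomorphism $P^\infty\mapsto(P\oplus\phi(P))^\infty$ is implemented
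by an $\eps$-unitary $A$. Let $J:K_1\to(H_1\oplus K_1)^\infty$ be the inclusion of the first copy
of $K_1$, and put $V_1=J^*A$, $W_1=A^{-1}J$. Then $V_1W_1=I$ and
$$V_1P^\infty=\phi(P)V_1P^\infty,\qquad W_1\phi(P)=P^\infty W_1\phi(P)
\qquad\forall\,P\in\cl S^1_l.$$
Construct $V',W'$ from $\psi$ in the same way, and put $V_2=(W')^*$, $W_2=(V')^*$. Then
$V_2W_2=I$ and
$$\psi(Q)V_2=\psi(Q)V_2Q^\infty,\qquad Q^\infty W_2=Q^\infty W_2\psi(Q)
\qquad\forall\,Q\in\cl S^1_r.$$
For $(P,Q)\in\cl S^1$ these relations give $\psi(Q)V_2\,\cl U_1^\infty W_1\phi(P)=0$ and
$Q^\infty W_2\,\cl U_2V_1P^\infty=0$. As $\phi\oplus\psi$ is onto, we conclude that
$V_2\,\cl U_1^\infty W_1\subset\cl U_2$ and $W_2\,\cl U_2V_1\subset\cl U_1^\infty$. The first
inclusion is an equality because $T=V_2(W_2TV_1)W_1$. If $\cl S^2$ is Boolean free, use Theorem
\ref{41} instead of Corollary \ref{43}.
\end{proof}

For a space of operators $\cl U$ put
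$r(T,\cl U)=\sup_{\|\xi\|\le1}\mathrm{dist}(T\xi,\cl U\xi)$. The hyperreflexivity constant
$k(\cl U)$ is the least $k$ such that $\mathrm{dist}(T,\cl U)\le k\,r(T,\cl U)$ for all $T$, and
is $\infty$ if there is no such $k$. The complete hyperreflexivity constant is
$k_c(\cl U)=k(\cl U^\infty)$, see \cite{dl}.

\begin{corollary}\label{62}
$(i)$ $k_c(\cl U_2)\le k_c(\cl U_1)$. In particular, separably acting, spatially Morita
equivalent reflexive masa bimodules have the same complete hyperreflexivity constant.

$(ii)$ If $\cl S^2$ is Boolean free, then $k(\cl U_2)=k_c(\cl U_2)\le k(\cl U_1)$.
\end{corollary}

\begin{proof}
If $B\,\cl UA\subset\cl U'$, then passing from $(T,\cl U)$ to $(BTA,\cl U')$ multiplies each of
$\mathrm{dist}$ and $r$ by at most $\|A\|\|B\|$. So if $k_c(\cl U_1)<\infty$, Theorem \ref{61}
gives for every $T\in B(K_1,K_2)$
\begin{align*}
\mathrm{dist}(T,\cl U_2)&\le e^{2\eps}\,\mathrm{dist}(W_2TV_1,\cl U_1^\infty)\\
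&\le e^{2\eps}k_c(\cl U_1)\,r(W_2TV_1,\cl U_1^\infty)\le e^{4\eps}k_c(\cl U_1)\,r(T,\cl U_2).
\end{align*}
Thus $k(\cl U_2)\le k_c(\cl U_1)$. In the same way $k(\cl U_2)\le k(\cl U_1)$ if $\cl S^2$ is
Boolean free. Applying these two inequalities to the induced homomorphism of $\cl S^1$ onto
$(\cl S^2)^\infty$ gives the inequalities in $(i)$ and $(ii)$. Applying the second one to the
isomorphism between $\cl S^2$ and $(\cl S^2)^\infty$, in both directions, gives the equality in
$(ii)$.
\end{proof}

\section{Weak* Morita equivalence of CSL algebras}

In this section the Hilbert spaces are arbitrary. Unital dual operator algebras
$\cl A_1,\cl A_2$ are weak* Morita equivalent in the sense of Blecher and Kashyap \cite{bk} if
there are a dual operator $\cl A_2$-$\cl A_1$ bimodule $\cl V$ and a dual operator
$\cl A_1$-$\cl A_2$ bimodule $\cl W$ such that
$$\cl A_2\cong\cl V\otimes^{\sigma h}_{\cl A_1}\cl W,\qquad
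\cl A_1\cong\cl W\otimes^{\sigma h}_{\cl A_2}\cl V$$
through weak* continuous, completely isometric bimodule maps. We use the following facts about
the balanced normal Haagerup tensor product, \cite{ep,bk}. The space
$\cl V\otimes^{\sigma h}_{\cl A_1}\cl W$ is a dual operator $\cl A_2$-bimodule, the elementary
tensors span a weak* dense subspace of it, and it linearises the separately weak* continuous,
completely contractive, balanced bilinear maps. For nests the next theorem is proved in
\cite{elen}, where the reduction to cyclic subspaces is also used.

\begin{theorem}\label{71} If $\theta:\cl L_1\to\cl L_2$ is a CSL isomorphism, then the algebras
$\cl A_i=\Alg{\cl L_i}$ are weak* Morita equivalent, through the bimodules $\cl V_\theta$ and
$\cl W_\theta$.
\end{theorem}

\begin{proof}
Put $\cl Z=\cl V_\theta\otimes^{\sigma h}_{\cl A_1}\cl W_\theta$. Multiplication of operators
induces a weak* continuous, completely contractive bimodule map $m:\cl Z\to\cl A_2$. By symmetry
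it suffices to show that $m$ has a completely contractive inverse.

Choose unit vectors $\xi_j\in H_2$ such that the projections $E_j\in\cl L_2'$ onto
$\overline{\cl L_2''\xi_j}$ are pairwise orthogonal with sum $I$. By Lemmas \ref{21} and
\ref{22} there are contractions $V_{j,n}\in\cl V_\theta$, $W_{j,n}\in\cl W_\theta$ such that
$T_{j,n}=V_{j,n}W_{j,n}\in\cl A_2$ satisfies $T_{j,n}\xi_j\to\xi_j$ as $n\to\infty$. Since these
operators are contractions, also $T_{j,n}^*\xi_j\to\xi_j$. For $P\in\cl L_2$ we get
$$\langle T_{j,n}P\xi_j,P\xi_j\rangle=\langle T_{j,n}P\xi_j,\xi_j\rangle\to\|P\xi_j\|^2,$$
and so $T_{j,n}P\xi_j\to P\xi_j$. The span of $\cl L_2$ is strongly dense in $\cl L_2''$, hence
$E_jT_{j,n}E_j\to E_j$ strongly.

For a finite set $J$, the row $(E_jV_{j,n})_{j\in J}$ and the column $(W_{j,n}E_j)_{j\in J}$ are
contractions. So $\sum_{j\in J}E_jT_{j,n}E_j$ lies in the image under $m$ of the unit ball of
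$\cl Z$. This image is weak* compact. It therefore contains every $\sum_{j\in J}E_j$, and then
$I$. Choose $u\in\cl Z$ with $\|u\|\le1$ and $m(u)=I$.

The identity $m(z)z'=z\,m(z')$ holds for elementary tensors, because
$VWV'\otimes W'=V\otimes WV'W'$. By separate weak* continuity it holds for all $z,z'\in\cl Z$.
In particular $z=m(z)u$. Also $m(Au)=A$ for $A\in\cl A_2$. So the complete contraction
$A\mapsto Au$ is the inverse of $m$.
\end{proof}

\end{document}
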